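# Syndetic sets and extreme amenability without the greatest ambit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that a topological group $G$ is extremely amenable exactly when $SS^{-1}$ is dense for every left syndetic $S\subseteq G$. More precisely, he showed that the closures of these sets intersect in the kernel of the action on the universal minimal flow. We give a short proof of the precise statement, starting from the definitions. A one-line recursion smooths the indicator function of $S$, and the orbit closure of the resulting function is the flow one needs. The proof uses neither the greatest ambit, in any of its forms, nor the existence of invariant pseudometrics.

## 0. Introduction

Let $G$ be a topological group with identity $e$. By a *$G$-flow* we mean a non-empty compact Hausdorff space $X$ with a jointly continuous action $G\times X\to X$. The group is *extremely amenable* if each of its flows has a fixed point. This definition refers to all compact spaces at once, and one may ask how the property shows itself inside $G$.

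The question goes back to Granirer (1967), and Pestov [P1, Theorem 8.1] answered it as follows: $G$ is extremely amenable if and only if $SS^{-1}$ is dense whenever finitely many left translates of $S$ cover $G$. He derived this from a result about individual elements of the group [P1, Theorem 7.1], which we prove in full.

The difficult step is to produce a flow from the set $S$. In [P1] the flow is the greatest ambit, that is, the Gelfand space of the $C^*$-algebra of bounded right uniformly continuous functions on $G$. It has to be constructed first, and its action shown to be continuous. The proof then separates $S$ from a translate by means of a right-invariant pseudometric, whose existence is the substance of the Birkhoff–Kakutani theorem. Bartošová [B, Corollary 2] later obtained a related criterion in the language of near ultrafilters. Her approach rests on Samuel's construction of the same ambit and on the Balcar–Franěk description of the universal minimal flow of a discrete group. One can also argue through finite oscillation stability [P2, Theorem 2.1.11], which moves the construction of the flow into the proof of another criterion.

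We dispense with both the pseudometric and the ambit. In Section 1 the first is replaced by repeated averaging, which is controlled by adding two inequalities. In Section 2 the second is replaced by the orbit closure of one function in $[0,1]^G$. In Section 3 the theorem is read off from two coordinates of this cube. That argument applies directly to compactly syndetic sets, so the reduction to finite sets of translates made in [P1] also disappears. Section 4 records the criteria for extreme amenability and for effective minimal actions. Beyond elementary point-set topology, we assume only Tychonoff's theorem and Zorn's lemma.

**Sources of the ideas.** The use of return sets in one direction, and of a function distinguishing $S$ from $gS$ in the other, comes from [P1]. Orbit closures of functions under translation are a classical device associated with Bebutov. Kechris, Pestov and Todorcevic apply them to finite colourings to characterise the extremely amenable closed subgroups of $S_\infty$ [KPT, Proposition 4.2]. The statement of Lemma 1.1 is a weak form of the classical uniform Urysohn lemma. The recursion that proves it is a way of performing the dyadic bisection of Urysohn and Kakutani [K] without indexing any sets by dyadic numbers. We know no reference for it in this form.

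## 1. Smoothing an Indicator Function

A function $f\colon G\to[0,1]$ is *right uniformly continuous* if for each $\varepsilon>0$ there is a neighbourhood $V$ of $e$ such that
$$|f(vt)-f(t)|\le\varepsilon\qquad\text{for all } v\in V,\ t\in G. \tag{$*$}$$
Such functions can be obtained from the observation that averaging a function with its local supremum halves its oscillation, on a smaller scale.

**LEMMA 1.1.** *Let $S\subseteq G$ and let $U$ be a neighbourhood of $e$. There is a right uniformly continuous $f\colon G\to[0,1]$ such that $f=1$ on $S$, and $f(t)\le\frac12$ whenever $Ut\cap S=\emptyset$.*

PROOF. Choose neighbourhoods $U_0=G,\ U_1=U,\ U_2,\dots$ of $e$ with $U_{n+1}^2\subseteq U_n$. Let $f_0$ be the indicator function of $S$, and put
$$f_{n+1}(t)=\tfrac12\bigl(f_n(t)+\sup f_n(U_{n+1}t)\bigr).$$
These functions take values in $[0,1]$ and increase to a limit $f$. We claim that
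$$f_n(s)\le f_n(t)+2^{-n}\qquad\text{whenever } s\in U_nt. \tag{$**$}$$
This is clear for $n=0$. Assume it for $n$, and let $s\in U_{n+1}t$. Then $U_{n+1}s\subseteq U_nt$, so
$$f_n(s)\le\sup f_n(U_{n+1}t),\qquad \sup f_n(U_{n+1}s)\le f_n(t)+2^{-n}.$$
Half the sum of these two inequalities is $(**)$ for $n+1$.

Since $U_{n+1}\subseteq U_n$, inequality $(**)$ gives $f_{n+1}\le f_n+2^{-n-1}$, whence $f_n\le f\le f_n+2^{-n}$. By $(**)$ again, $f$ satisfies $(*)$ with $\varepsilon=2^{1-n}$ and $V=U_n\cap U_n^{-1}$. On $S$ we have $f\ge f_0=1$. If $Ut\cap S=\emptyset$, then $f_1(t)=0$, and so $f(t)\le\frac12$. $\square$

## 2. The Flow of a Function

The group $G$ acts on the compact cube $[0,1]^G$ by permuting coordinates:
$$(h\varphi)(t)=\varphi(th).$$
This is a left action by homeomorphisms. It need not be jointly continuous on the whole cube, but one has the following standard fact.

**LEMMA 2.1.** *If $f\colon G\to[0,1]$ is right uniformly continuous, then its orbit closure $X=\overline{Gf}\subseteq[0,1]^G$ is a $G$-flow.*

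PROOF. The set $X$ is compact and invariant. It remains to check that, for each $t\in G$, the map $(h,\varphi)\mapsto\varphi(th)$ is continuous at every $(h_0,\varphi_0)\in G\times X$. Given $\varepsilon>0$, take $V$ as in $(*)$. The functions satisfying $(*)$ with this $\varepsilon$ and $V$ form a closed invariant set, which therefore contains $X$. On the neighbourhood of $(h_0,\varphi_0)$ defined by $th\in Vth_0$ and $|\varphi(th_0)-\varphi_0(th_0)|<\varepsilon$, we thus have $|\varphi(th)-\varphi_0(th_0)|<2\varepsilon$. $\square$

## 3. Syndetic Sets and Minimal Flows

A set $S\subseteq G$ is *left syndetic* if $KS=G$ for some compact $K\subseteq G$, and *big on the left* if $K$ can be taken finite.

A flow is *minimal* if it has no proper non-empty closed invariant subset. By compactness and Zorn's lemma, every flow contains a minimal one. The *universal minimal flow* $\mathcal M(G)$ is a minimal flow admitting a continuous equivariant map onto every minimal flow. Nothing else about it is used, not even uniqueness. (For its existence, take a minimal subflow of the product of a set of representatives of all minimal flows; cf. [M].)

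**THEOREM 3.1** (Pestov [P1, Theorem 7.1]). *For an element $g$ of a topological group $G$, the following are equivalent.*

(i) *$gx\ne x$ for some $x\in\mathcal M(G)$.*

(ii) *$g\notin\overline{SS^{-1}}$ for some left syndetic $S\subseteq G$.*

(iii) *$g\notin\overline{SS^{-1}}$ for some $S\subseteq G$ that is big on the left.*

(iv) *$g\notin\overline{SS^{-1}}$ for some open $S\subseteq G$ that is big on the left.*

PROOF. (i) $\Rightarrow$ (iv): Since $gx\neq x$ and the action is continuous, there are open sets $W\ni g$ and $O\ni x$ with $WO\cap O=\emptyset$. Put $S=\{h\in G: hx\in O\}$, an open set. The translates of $O$ cover $\mathcal M(G)$ by minimality, so $FO=\mathcal M(G)$ for some finite $F\subseteq G$, and hence $FS=G$. From $WO\cap O=\emptyset$ we get $WS\cap S=\emptyset$, that is, $W\cap SS^{-1}=\emptyset$.

(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii): Immediate.

(ii) $\Rightarrow$ (i): Let $KS=G$ with $K$ compact. Choose a neighbourhood $U$ of $e$ with $Ug\cap SS^{-1}=\emptyset$, so that $Ugs\cap S=\emptyset$ for all $s\in S$. The function $f$ of Lemma 1.1 then satisfies $f(s)=1$ and $f(gs)\le\frac12$ for all $s\in S$. In the flow $X=\overline{Gf}$ of Lemma 2.1, this says that $Sf$ lies in the closed set
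$$Z=\{\varphi\in X:\ \varphi(e)=1,\ \varphi(g)\le\tfrac12\}.$$
Every $\varphi\in Z$ is moved by $g$, because $(g\varphi)(e)=\varphi(g)\ne\varphi(e)$.

The compact set $KZ$ contains $KSf=Gf$, so $KZ=X$. Thus $Z$ meets every orbit in $X$, and $g$ moves some point of a minimal subflow $M\subseteq X$. It also moves any preimage of that point under an equivariant surjection $\mathcal M(G)\to M$. $\square$

**EXAMPLE 3.2.** For discrete $G$ one can take $U=\{e\}$. Then $f$ is the indicator function of $S$, the flow $X$ is the subshift of $\{0,1\}^G$ that it generates, and $Z$ is the cylinder with $1$ at $e$ and $0$ at $g$. The general proof is this symbolic argument with $\{0,1\}$ replaced by $[0,1]$.

## 4. Trivial and Effective Minimal Actions

Theorem 3.1 identifies the kernel of the action of $G$ on $\mathcal M(G)$ with
$$N=\bigcap_S\overline{SS^{-1}},$$
where $S$ ranges over any one of the three classes in (ii)–(iv). The two criteria below are the extreme cases $N=G$ and $N=\{e\}$.

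**THEOREM 4.1** (Pestov [P1, Theorem 8.1]). *A topological group $G$ is extremely amenable exactly when $\overline{SS^{-1}}=G$ for every $S\subseteq G$ that is big on the left. The same holds with 'left syndetic' in place of 'big on the left'.*

PROOF. If $G$ is extremely amenable, then $\mathcal M(G)$ has a fixed point and, being minimal, is a singleton. Hence $N=G$. Conversely, if $N=G$, then $G$ acts trivially on $\mathcal M(G)$ and therefore on every minimal flow. Every flow contains a minimal one, and so has a fixed point. $\square$

**THEOREM 4.2** (Pestov [P1, Theorem 12.1]). *The action of $G$ on $\mathcal M(G)$ is effective exactly when each $g\ne e$ lies outside $\overline{SS^{-1}}$ for some left syndetic $S\subseteq G$.*

PROOF. Both conditions say that $N=\{e\}$. $\square$
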